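\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\numberwithin{equation}{section}

\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\Aut}{\mathrm{Aut}^{\mathrm o}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Short proofs of the structure theorems for Bismut--Ambrose--Singer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbaro and Pediconi proved that a complete, simply-connected Bismut--Ambrose--Singer manifold is an abelian principal bundle over a reduced one. We give a one-page proof. It rests on the fact that Bismut parallel transport is induced by holomorphic isometries, and it needs no Lie-algebraic model of the manifold. The same idea yields short proofs of their three classification theorems, for compact, non-compact semisimple and nilpotent groups.
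\end{abstract}

\maketitle

\section{Introduction}

This paper gives simpler proofs of the main results of Barbaro and Pediconi \cite{BP} on \emph{Bismut--Ambrose--Singer} (BAS) manifolds.

A Hermitian manifold $(M,J,g)$ carries exactly one Hermitian connection with totally skew-symmetric torsion, the Bismut connection \cite{Bi,Ga}. Following Ni and Zheng \cite{NZ}, the manifold is called BAS when the torsion and the curvature of this connection are both parallel. By the theorems of Ambrose--Singer \cite{AS} and Sekigawa \cite{Se}, a complete, simply-connected BAS manifold is homogeneous under the identity component $\Aut(M)$ of its group of holomorphic isometries. It is called \emph{reduced} if zero is its only $\Aut(M)$-invariant holomorphic Killing field.

The central result of \cite{BP} is the \emph{canonical reduction theorem}. We prove it in the precise form of \cite[Theorem 4.7]{BP}.

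\begin{thmint}\label{A}
Let $M$ be a complete, simply-connected BAS manifold, and let $Z$ be the identity component of the centre of $\Aut(M)$. Then $\pi:M\to B=M/Z$ is a principal $Z$-bundle with totally geodesic fibres. There is a unique Hermitian structure on $B$ for which $\pi$ is a holomorphic Riemannian submersion, and it makes $B$ a complete, simply-connected, reduced BAS manifold.
\end{thmint}

The proof in \cite{BP} first determines the Lie algebra of $\Aut(M)$. It does so by comparing the Nomizu algebra with the algebra of holomorphic Killing generators, which involves real-analyticity and all the Riemannian covariant derivatives of $J$ and of the curvature. It then shows that $M$ is naturally reductive, builds a naturally reductive decomposition for $B$, and translates this back into the BAS condition.

All these steps can be omitted. The textbook extension theorem for affine maps shows in a few lines that \emph{invariant tensor fields are parallel} (Lemma \ref{lem:key}). We apply this three times: to the generators of $Z$, to the lifts of the torsion and curvature of $B$, and to the lifts of invariant vector fields on $B$. These three applications are the whole proof.

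\smallskip

The same lemma shortens the classification theorems of \cite{BP}. By a \emph{homogeneous abelian bundle} we mean a principal bundle $L/E\to L/K$, where $L$ is connected and semisimple, $E\subset K$ are closed subgroups, $K$ is connected, $E$ is normal in $K$, and $K/E$ is abelian, possibly trivial. A Hermitian structure on $L/E$ is \emph{adapted} if it is invariant under the left action of $L$ and the right action of $K/E$, and the fibres are complex submanifolds. It then induces an $L$-invariant Hermitian structure on $L/K$.

\begin{thmint}\label{B}
A compact, simply-connected Hermitian manifold is BAS if and only if it is a homogeneous torus bundle over a flag manifold $L/K$, with $L$ compact, endowed with an adapted Hermitian structure that induces a normal metric on $L/K$. The bundle can be taken to be the canonical reduction.
\end{thmint}

\begin{thmint}\label{C}
Let $M$ be a simply-connected Hermitian manifold that is not a non-trivial Hermitian product, and on which a semisimple group of non-compact type acts transitively by holomorphic isometries. Then $M$ is BAS if and only if it is one of the following:
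\begin{itemize}
\item[$i)$] a complex simple Lie group with a multiple of its canonical metric;
\item[$ii)$] a homogeneous abelian bundle with an adapted Hermitian structure, whose base is a Hermitian symmetric space of non-compact type.
\end{itemize}
In case $i)$, $M$ is reduced. In case $ii)$, the bundle is the canonical reduction and its fibres are contractible.
\end{thmint}

In $ii)$ it is understood that $L$ is of non-compact type and that $\f k$ is the compact part of a Cartan decomposition. In $i)$, writing the Lie algebra as $\f k+\mathrm i\f k$ with $\f k$ a compact real form, the canonical metric is obtained from the real Killing form by reversing its sign on $\f k$.

\begin{thmint}\label{D}
A left-invariant Hermitian structure on a simply-connected nilpotent Lie group $N$ is BAS if and only if the centre $\f c$ of its Lie algebra $\f n$ is $J$-invariant and $\f c^\perp$ has an orthonormal basis $e_1,Je_1,\dots,e_m,Je_m$ whose only non-zero brackets are $[e_j,Je_j]=\zeta_j\in\f c$. If moreover $N$ is neither abelian nor a non-trivial Hermitian product, its canonical reduction is the quotient by its centre, and the base is flat K\"ahler.
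\end{thmint}

The proofs of Theorems \ref{C} and \ref{D} in \cite{BP} rely on Gordon's structure theory of naturally reductive spaces \cite[Theorems 4.3, 4.8 and 5.2]{Go85}. The proofs below do not use it. Besides standard Lie theory, we quote four classical results, due to Kostant, Tits, Gordon and Wilson, and state them where they are needed. None of them enters the proof of Theorem \ref{A}.

\smallskip

The four theorems, the choice of $Z$, and the idea of proving reducedness by lifting vector fields all belong to \cite{BP}. Lemma \ref{lem:key} is a Hermitian form of the classical description of transvections \cite{AS,Ko60,Se}; its last assertion also appears in \cite[Proposition 4.1]{BP}, as a consequence of the construction described above. The descent of connections with parallel skew torsion along submersions is studied in \cite{CMS,MS}. Further borrowings are indicated in the text.

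Section \ref{s:prel} contains the key lemma, and Section \ref{s:red} proves Theorem \ref{A}. Section \ref{s:hom} turns the lemma into a criterion for homogeneous spaces. Sections \ref{s:cpt}, \ref{s:nc} and \ref{s:nil} prove Theorems \ref{B}, \ref{C} and \ref{D}.

\section{Preliminaries}\label{s:prel}

\subsection{The Bismut connection}

All manifolds are connected. We write $D$ for the Levi-Civita connection, $\nabla=D+\frac12T$ for the Bismut connection, and $T,R$ for the torsion and curvature of $\nabla$. We set $G=\Aut(M)$. This group is closed in the isometry group, so it acts properly. By the uniqueness of $\nabla$, it preserves $\nabla$, $T$ and $R$.

Since $T$ is totally skew-symmetric, $\nabla$ and $D$ have the same geodesics, and
\[
(\mathcal L_Vg)(X,Y)=g(\nabla_XV,Y)+g(X,\nabla_YV).
\]
In particular, \emph{parallel vector fields are Killing}. Here and below, ``parallel'' refers to $\nabla$. Recall also that if a vector field $V$ on a complex manifold is holomorphic, meaning $\mathcal L_VJ=0$, then so is $JV$.

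\subsection{Transvections}

We use the following standard extension theorem.

\begin{theorem}[{\cite[Ch.~VI, Corollary 7.9]{KN}}]\label{thm:ext}
Let a simply-connected manifold $M$ carry a complete linear connection with parallel torsion and curvature. Then every linear isomorphism $T_pM\to T_qM$ that preserves torsion and curvature is the differential of a unique affine transformation of $M$.
\end{theorem}

\begin{lemma}\label{lem:key}
Let $M$ be a complete, simply-connected BAS manifold, and let $\gamma$ be a path with $\gamma(0)=p$. Let $F_s:T_pM\to T_{\gamma(s)}M$ be a continuous family of linear maps preserving $g,J,T,R$, with $F_0=\mathrm{Id}$. Then each $F_s$ is the differential of an element of $G$.

In particular, $G$ is transitive, and every $G$-invariant tensor field is parallel.
\end{lemma}

\begin{proof}
Let $f_s$ be the affine transformation extending $F_s$. The tensors $f_s^*g$ and $f_s^*J$ are parallel and agree with $g$ and $J$ at $p$, so $f_s$ is a holomorphic isometry. Since $f_s\circ\exp_p=\exp_{\gamma(s)}\circ F_s$ and $\exp_p$ is onto, $f_s$ depends continuously on $s$. As $f_0=\mathrm{Id}$, we get $f_s\in G$.

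Now take for $F_s$ the parallel transport along any smooth path. It is then the differential of an element of $G$. So $G$ is transitive, and parallel transport preserves every $G$-invariant tensor field.
\end{proof}

\section{The canonical reduction}\label{s:red}

\begin{proof}[Proof of Theorem \ref{A}]
The Lie algebra $\f z$ of $Z$ consists of the $G$-invariant holomorphic Killing fields. By Lemma \ref{lem:key}, every $G$-invariant vector field is parallel, hence Killing. Therefore
\begin{equation}\label{eq:z}
\f z=\{\text{$G$-invariant holomorphic vector fields}\},\qquad \nabla\f z=0,\qquad J\f z=\f z .
\end{equation}

\smallskip
\noindent\emph{Step 1: the bundle.}
The group $Z$ is closed in $G$, so it acts properly. It acts freely, because a map that commutes with a transitive group and fixes one point fixes all points. Thus $\pi:M\to B$ is a principal $Z$-bundle, and $B$ is simply-connected because $Z$ is connected.

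The vertical distribution $\mathcal V$ is spanned by $\f z$. By \eqref{eq:z}, both $\mathcal V$ and $\mathcal H=\mathcal V^\perp$ are parallel and $J$-invariant. The fibres are totally geodesic, since $D_UU=\nabla_UU=0$ for all $U\in\f z$.

The restrictions of $g$ and $J$ to $\mathcal H$ are $Z$-invariant. They descend to the unique almost Hermitian structure on $B$ for which $\pi$ is a holomorphic Riemannian submersion. It is integrable, because the Nijenhuis tensors of $M$ and $B$ are $\pi$-related. The group $G$ preserves $\mathcal H$ and acts transitively on $B$ through $\Aut(B)$. In particular, $B$ is complete.

\smallskip
\noindent\emph{Step 2: the base is BAS.}
Denote horizontal lifts by a tilde. For vector fields $X,Y$ on $B$, the field $\nabla_{\tilde X}\tilde Y$ is horizontal and $Z$-invariant, so it is the lift of a field $\nabla^B_XY$. The connection $\nabla^B$ is Hermitian, and its torsion $\pi_*T(\tilde X,\tilde Y)$ is totally skew-symmetric. Hence it is the Bismut connection of $B$.

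Its torsion and curvature are therefore $G$-invariant. Their horizontal lifts are $G$-invariant tensor fields on $M$, and so they are parallel by Lemma \ref{lem:key}. By the definition of $\nabla^B$, a tensor field whose lift is parallel is itself parallel. Thus $B$ is BAS.

\smallskip
\noindent\emph{Step 3: the base is reduced.}
Let $X$ be an $\Aut(B)$-invariant holomorphic Killing field on $B$. Its lift $\tilde X$ is $G$-invariant, hence parallel, hence Killing. So the flow of $\tilde X$ consists of isometries commuting with $Z$. This flow preserves each field in $\f z=J\f z$, so it preserves $\mathcal V$ and $J|_{\mathcal V}$. Being isometric, it also preserves $\mathcal H$. It preserves $J|_{\mathcal H}$ because it covers the holomorphic flow of $X$.

Hence $\tilde X$ is holomorphic, and $\tilde X\in\f z$ by \eqref{eq:z}. Being both vertical and horizontal, it vanishes.
\end{proof}

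\section{Homogeneous Hermitian manifolds}\label{s:hom}

From now on $M$ is a simply-connected homogeneous Hermitian manifold with a base point $o$. Let $H\subset G$ be the isotropy group at $o$; it is compact and connected. Its Lie algebra $\f h$ acts faithfully on $T_oM$, and we call its image $\f i\subset\f{gl}(T_oM)$.

Suppose that $M=L/E$, where $L$ acts by holomorphic isometries, and write $X_o\in T_oM$ for the value at $o$ of $X\in\f l$. The $L$-invariant connections correspond to \emph{Nomizu maps}, that is, $E$-equivariant linear maps $\Lambda:\f l\to\f{gl}(T_oM)$ extending the isotropy representation of $\f e$ \cite[Ch.~X, \S\S1--2]{KN}. The torsion, and the derivative of an $L$-invariant tensor field $\tau$, are given by
\begin{equation}\label{eq:nomizu}
T(X_o,Y_o)=\Lambda(X)Y_o-\Lambda(Y)X_o-[X,Y]_o,\qquad \nabla_{X_o}\tau=\Lambda(X)\cdot\tau_o .
\end{equation}

\begin{proposition}\label{prop:crit}
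The manifold $M$ is BAS if and only if the Nomizu map of its Bismut connection takes values in $\f i$.
\end{proposition}

\begin{proof}
The tensors $T$ and $R$ are $G$-invariant, so $\f i$ annihilates them. If $\Lambda(\f l)\subset\f i$, they are parallel by \eqref{eq:nomizu}. Conversely, if $M$ is BAS, then $\Lambda(X)$ annihilates $g,J,T,R$ by \eqref{eq:nomizu}. Lemma \ref{lem:key}, applied to a constant path and $F_s=e^{s\Lambda(X)}$, gives $\Lambda(X)\in\f i$.
\end{proof}

A Nomizu map with values in $\f i$ defines a Hermitian connection. So to prove that $M$ is BAS, it suffices to write down such a map with totally skew-symmetric torsion. In the other direction, we recover \cite[Theorem 3.7 and Proposition 4.1]{BP} in the following form.

\begin{corollary}\label{cor:Q}
If $M$ is BAS, then $\f h$ has an $\Ad(H)$-invariant complement $\f m\simeq T_oM$ in $\f g$ with the following property. The ideal $\f g'=\f m+[\f m,\f m]$ carries an invariant, non-degenerate, symmetric bilinear form $Q$ such that $\f m=(\f h\cap\f g')^{\perp_Q}$ and $Q|_{\f m}=g$.
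\end{corollary}

\begin{proof}
Take $L=G$. As $\Lambda$ maps both $\f g$ and $\f h$ onto $\f i$, and is injective on $\f h$, its kernel $\f m$ is an invariant complement of $\f h$. By \eqref{eq:nomizu}, $g([X,Y]_{\f m},W)=-g(T(X,Y),W)$ is totally skew-symmetric on $\f m$. So the decomposition is naturally reductive. Kostant's theorem \cite{Ko56}, \cite[p.~4]{DZ} states that a form $Q$ as above exists for every naturally reductive decomposition of an effective homogeneous space.
\end{proof}

The next lemma gives the ``if'' parts of Theorem \ref{B} and of Theorem \ref{C}\,$ii)$ at once.

\begin{lemma}\label{lem:bundle}
Let $M=L/E\to L/K$ be a homogeneous abelian bundle with an adapted Hermitian structure. Let $q$ be an invariant symmetric bilinear form on $\f l$ that is definite on $\f k$, and put $\f b=\f k^{\perp_q}$. If $[\f k,\f b]=\f b$ and $q|_{\f b}$ is the metric of the base, then $M$ is BAS.
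\end{lemma}

\begin{proof}
The $q$-orthogonal complement $\f f$ of $\f e$ in $\f k$ is an abelian ideal commuting with $\f e$, so it is central in $\f k$. Identify $T_oM$ with $\f f+\f b$. Conjugation by $K$ acts on $M$ by holomorphic isometries fixing $o$. Hence $\ad(\f k)\subset\f i$, and so $g(\f f,\f b)=g(\f f,[\f k,\f b])=0$.

Write $g=q(S\cdot,\cdot)$ on $\f f$, and define a Nomizu map with values in $\f i$ by
\[
\Lambda|_{\f b}=0,\qquad \Lambda(U)=\ad(U-SU)\quad\text{for }U\in\f f .
\]
For $U,V\in\f f$ and $X,Y,W\in\f b$, formula \eqref{eq:nomizu} gives $T(U,V)=0$ and $T(U,X)=-[SU,X]\in\f b$. Moreover,
\[
g(T(X,Y),W)=-q([X,Y],W),\qquad g(T(X,Y),U)=-q([X,Y],SU)=g(T(U,X),Y).
\]
Thus the torsion is totally skew-symmetric.
\end{proof}

\section{The compact case}\label{s:cpt}

We use the normalizer theorem of Tits \cite{Ti} (see also \cite{Wa} and \cite[Theorem 2.10]{NW}). Let a compact connected group $G$ act transitively and holomorphically on a complex manifold, and let $\f q\subset\f g^{\mathbb C}$ be the subalgebra of elements whose value at $o$ has type $(0,1)$. Then the normalizer of $\f q$ in $\f g^{\mathbb C}$ is parabolic. In particular, its normalizer in $\f g$ is the centralizer of an abelian subalgebra $\f a\subset\f g$.

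\begin{proof}[Proof of Theorem \ref{B}]
For the ``if'' part, apply Lemma \ref{lem:bundle} to the bi-invariant scalar product that defines the normal metric.

Conversely, let $M$ be BAS. The group $G$ is compact. Let $\f u$ be the normalizer of $\f q$ in $\f g$, and let $\f a$ be as above. Clearly $\f h+\f z\subset\f u$. Any $X\in\f u$ normalizes $\f h=\f q\cap\f g$, so $xH\mapsto x\exp(sX)H$ is a well-defined flow of $G$-equivariant biholomorphisms. Its generator has value $X_o$ at $o$, and lies in $\f z$ by \eqref{eq:z}. Hence $\f u=\f h+\f z$, and $B=G/HZ$ is a flag manifold.

Put $L=[G,G]$. The torus $G/LH$ is the base of a fibration of $M$ with connected fibres, so it is simply-connected, and hence a point. Thus $L$ is transitive on $M$. So $\pi$ is a homogeneous torus bundle $L/E\to L/K$ whose right action is that of $Z$, and $(J,g)$ is adapted.

It remains to see that the metric of $B$ is normal. The horizontal vectors in $\f m$ form an $\ad(\f u)$-invariant complement $\f b$ of $\f u$ in $\f g$. Since $\f u$ is the centralizer of $\f a$, this forces $\f b=[\f a,\f g]$. Therefore $\f b\subset\f l$, and $\f b$ is orthogonal to $\f k$ for every invariant form on $\f l$.

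Every simple ideal $\f l_i$ of $\f l$ meets $\f b$ non-trivially. Otherwise $[\f a,\f l_i]=0$, so $\f l_i\subset[\f u,\f u]\subset\f h$, and $\f l_i$ would act trivially on $M$. Hence $\f l\subset\f g'$. The form $Q$ of Corollary \ref{cor:Q} is a multiple of the Killing form on each $\f l_i$ and is positive on $\f l_i\cap\f b$. So $Q|_{\f l}$ is a bi-invariant scalar product, and it induces the metric of $B$.
\end{proof}

\section{The non-compact semisimple case}\label{s:nc}

We use the following theorem of Gordon \cite{Go82}. If a connected Lie group is the product of a connected semisimple subgroup $L$ of non-compact type and a compact subgroup, then $L$ is normal.

\begin{proof}[Proof of Theorem \ref{C}]
The manifolds in $ii)$ are BAS by Lemma \ref{lem:bundle}, taking for $q$ a suitable positive multiple of the Killing form on each simple ideal. For those in $i)$, put $\Lambda(U+\mathrm iV)=2\ad U\in\f i$ for $U,V\in\f k$, as in \cite{Ni} (see also \cite{PZ}). Then
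\[
T(U,V)=3[U,V],\qquad T(U,\mathrm iV)=\mathrm i[U,V],\qquad T(\mathrm iU,\mathrm iV)=[U,V].
\]
This torsion is totally skew-symmetric, so these manifolds are BAS too.

Conversely, let $M=L/E$ be BAS, with $L$ semisimple of non-compact type. We may assume that $L$ is simply-connected and acts almost effectively; then $E$ is connected. By Gordon's theorem, $\f g=\f l\oplus\f r$ is a sum of ideals. As $H$ is compact, the projection $\f h'$ of $\f h$ to $\f l$ lies in the compact part of a Cartan decomposition $\f l=\f k+\f p$. Let $\f l_i=\f k_i+\f p_i$ be the simple ideals of $\f l$. Each is either absolutely simple or complex.

\smallskip
\noindent\emph{Step 1: $\f h'=\f k$.}
We adapt the signature count of \cite[Proposition 6.4]{BP}. The algebra $\f g/\f g'$ is a quotient of the compact algebra $\f h$, so $\f l\subset\f g'$. Since $\f l=[\f l,\f l]$, the splitting $\f g'=\f l\oplus(\f r\cap\f g')$ is $Q$-orthogonal. Hence $Q$ is non-degenerate on $\f l$, and the $Q$-orthogonal complement $\f w$ of $\f h'$ in $\f l$ lies in $\f m$. So $Q$ is positive definite on $\f w$.

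On an absolutely simple $\f l_i$, the form $Q$ is a multiple of the Killing form. Then $\f p_i\subset\f w$, so the multiple is positive. On a complex $\f l_i$, it is the real part of a complex bilinear form, so it has split signature. Thus the positive index of $Q|_{\f l}$ equals $\dim\f p$. We conclude that $\dim\f l-\dim\f h'=\dim\f w\le\dim\f p$, which proves the claim.

\smallskip
\noindent\emph{Step 2: the isotropy representation.}
By Step 1, $\f e=\f h\cap\f l$ is an ideal of $\f k$. If $\f f$ is a complementary ideal, then $T_oM=\f f+\f p$ and $\f i=\ad(\f k)$. The non-trivial irreducible summands of this module are the simple ideals of $\f f$, which are pairwise inequivalent, and the $\f p_i$, which are also pairwise inequivalent.

Suppose that $\f p_i$ is equivalent to a simple ideal of $\f k$. As $\f k_i$ acts faithfully on $\f p_i$, this ideal is $\f k_i$. If $\varphi:\f k_i\to\f p_i$ is an equivalence, the invariance of the Killing form gives $[\varphi U,\varphi V]=-c[U,V]$ for some $c>0$. So $\f l_i$ is complex.

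Now the isotypic components of $T_oM$ are mutually orthogonal and $J$-invariant. The adjoint module of a compact simple algebra has no invariant complex structure, so it cannot occur exactly once. Hence the isotypic components are the centre of $\f f$, the $\f p_i$ with $\f l_i$ absolutely simple, and the whole ideals $\f l_i$ that are complex. In particular, $\f e$ lies in the sum of the absolutely simple ideals, and every complex $\f l_i$ splits off a Hermitian factor of $M$. By hypothesis, only two cases remain.

\smallskip
\noindent\emph{Step 3: conclusion.}
Suppose that $M=L$ is complex simple. Then $\f l\otimes\mathbb C=\f k^{\mathbb C}\oplus\f k^{\mathbb C}$, and by Schur's lemma the $(1,0)$-space of $J$ is $\{(aX,bX):X\in\f k^{\mathbb C}\}$ for some $a,b\in\mathbb C$. It is a subalgebra, so $ab(a-b)=0$. It contains no real vector, so $a\ne b$. Hence $J=\pm\mathrm i$, and the two signs are exchanged by the Cartan involution. By Schur's lemma again, $g$ is a multiple of the canonical metric. No non-zero vector is fixed by $\f i$, so $M$ is reduced.

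Suppose instead that all $\f l_i$ are absolutely simple. Then $\f f$ is abelian, $J\f f=\f f$ and $J\f p=\f p$. Let $K$ be the connected subgroup with Lie algebra $\f k$. Since $(J,g)$ is $\Ad(K)$-invariant, it is adapted to the bundle $L/E\to L/K$, and the base is Hermitian symmetric. The vectors fixed by $\f i$ are those of $\f f$. So the $G$-invariant vector fields are exactly the generators of the right action, and the bundle is the canonical reduction. As $L/K$ is contractible, the abelian group $K/E$ is simply-connected, hence contractible.
\end{proof}

\section{The nilpotent case}\label{s:nil}

By a theorem of Wilson \cite[Theorem 2]{Wi}, an isometry of a left-invariant metric on $N$ that fixes the identity is an automorphism. So $\f i$ is the algebra of skew-Hermitian derivations of $\f n$. We write $\f v=\f c^\perp$ and
\[
t(X,Y,W)=g(T(X,Y),W)=g(\Lambda(X)Y-\Lambda(Y)X-[X,Y],W).
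\]
Steps 1 and 2 below recover directly the part of \cite[Theorems 4.3 and 4.8]{Go85} that we need.

\begin{proof}[Proof of Theorem \ref{D}]
Assume that $N$ is BAS. By Proposition \ref{prop:crit}, each $\Lambda(X)$ is a skew-Hermitian derivation. Since $H$ preserves $\nabla$, we also have
\begin{equation}\label{eq:equiv}
[\Lambda(X),\Lambda(Y)]=\Lambda(\Lambda(X)Y).
\end{equation}

\smallskip
\noindent\emph{Step 1: $[\f n,\f n]\subset\f c$.}
Let $\f n=\f n^1\supset\f n^2\supset\cdots$ be the lower central series, and let $\f v_i$ be the orthogonal complement of $\f n^{i+1}$ in $\f n^i$. Skew-symmetric derivations preserve each $\f v_i$. So for $X\in\f v_1$, $Y\in\f v_2$ and $W\in\f v_3$,
\[
g([X,Y],W)=-t(X,Y,W)=t(X,W,Y)=-g([X,W],Y)=0.
\]
Since $[\f v_1,\f v_2]$ spans $\f n^3$ modulo $\f n^4$, we get $\f v_3=0$, and so $\f n^3=0$.

\smallskip
\noindent\emph{Step 2: the action of the centre.}
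Each $\Lambda(X)$ preserves $\f c$ and $\f v$. For $U\in\f c$ and $X,Y\in\f v$, the identity $t(U,X,Y)=t(X,Y,U)$ reads
\begin{equation}\label{eq:j}
t(U,X,Y)=g(\Lambda(U)X,Y)=-g([X,Y],U).
\end{equation}
In particular, $\Lambda(\f c)$ annihilates no non-zero vector of $\f v$.

For $U,V\in\f c$ we have $0=t(U,V,V)=g(U,\Lambda(V)V)$, so $\{U,V\}=\Lambda(U)V$ is skew-symmetric. By \eqref{eq:equiv}, it is a Lie bracket on $\f c$. It leaves $g$ invariant, so $\f s=\{\f c,\f c\}$ is semisimple.

\smallskip
\noindent\emph{Step 3: $\f s=0$.}
The expression $g(J\{U,V\},W)$ on $\f c$ is skew-symmetric in $U,V$. It is symmetric in $V,W$, because $\Lambda(U)$ is skew-Hermitian. Hence it vanishes, that is, $J\f s\subset\f v$.

As $J$ is integrable, the form $t=\mathrm d\omega(J\cdot,J\cdot,J\cdot)$, where $\omega=g(J\cdot,\cdot)$, has no $(3,0)$-part. Equivalently,
\[
t(U,V,W)=t(U,JV,JW)+t(V,JW,JU)+t(W,JU,JV).
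\]
Take $U,V,W\in\f s$. The left-hand side is $2g(\{U,V\},W)$, while by \eqref{eq:j} each of the three terms on the right is $g(\{U,V\},W)$. So $\f s$ is abelian, and therefore zero.

It follows that the maps $\Lambda(U)$, $U\in\f c$, commute and have common kernel $\f c$. Hence $\f c$ is $J$-invariant. Diagonalizing these maps on $\f v$, we find an orthonormal basis $e_j,Je_j$ and non-zero vectors $\zeta_j\in\f c$ with
\begin{equation}\label{eq:diag}
\Lambda(U)e_j=-g(\zeta_j,U)Je_j .
\end{equation}
By \eqref{eq:j}, the only non-zero brackets are $[e_j,Je_j]=\zeta_j$.

\smallskip
\noindent\emph{Step 4: the converse.}
Given such a basis, set $\Lambda|_{\f v}=0$. For $U\in\f c$, let $\Lambda(U)$ be the complex-linear map that vanishes on $\f c$ and satisfies \eqref{eq:diag}. This is a skew-Hermitian derivation. The torsion is given by $T(U,V)=0$, $T(U,X)=\Lambda(U)X$ and $T(X,Y)=-[X,Y]$, for $U,V\in\f c$ and $X,Y\in\f v$. It is totally skew-symmetric by \eqref{eq:diag}, so $N$ is BAS.

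\smallskip
\noindent\emph{Step 5: the reduction.}
Here we follow \cite{BP}. The orthogonal complement of the complex span of the $\zeta_j$ in $\f c$ splits off a Hermitian factor. Under the last hypothesis of the theorem, it is therefore zero. Every $A\in\f i$ satisfies
\[
A\zeta_j=[Ae_j,Je_j]+[e_j,JAe_j]=2g(Ae_j,e_j)\zeta_j=0,
\]
so $\f i$ annihilates $\f c$. By Step 2, it annihilates no other vector. Thus the $G$-invariant vector fields are the generators of the centre of $N$, which is therefore $Z$. The base $N/Z$ is an abelian group with a left-invariant Hermitian structure, so it is flat K\"ahler.
\end{proof}

\end{document}
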